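\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumerate}

\newcommand\ceil[1]{\left\lceil#1\right\rceil}
\newcommand\floor[1]{\left\lfloor#1\right\rfloor}
\newcommand\E{\mathbb{E}}
\newcommand\step[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Infinitely many orders of growth for colour distributions\\ in rainbow $H$-free colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $g(H,k)$ be the least $N$ such that, for all $n\geq N$, any prescribed sizes of $k$ colour classes in $K_n$ can be achieved without a rainbow copy of $H$. Wu and Yan asked for the order of $g(H,k)$. They left open the graphs of degeneracy 2, for which they showed that the order lies between $k$ and $k^{3/2}/(\log k)^{1/2}$, with the triangle at the top. We prove that infinitely many different orders occur in this range: for every $t\geq1$ there is an explicit graph $H_t$ with $g(H_t,k)=\Theta(k^{1+1/(2t+2)})$.

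We also show that the order is $k^{4/3}$ for $K_{2,s}$ with $s\geq4$, and $k^{3/2}/(\log k)^{1/2}$ for every cycle and every sufficiently subdivided graph containing a cycle. Finally, we give a structural condition on $H$ under which $g(H,k)$ is linear, and show that $g(H,k)=\Omega(k^{9/8})$ whenever a slightly weaker condition fails.
\end{abstract}

\section{Introduction}
A subgraph of an edge-coloured graph is \emph{rainbow} if no two of its edges share a colour, and a colouring is \emph{rainbow $H$-free} if no copy of $H$ is rainbow. Following \cite{WY}, we call a sequence $(e_1,\dots,e_k)$ of non-negative integers \emph{$n$-good} if its sum is $\binom n2$. A colouring of $K_n$ \emph{realises} the sequence if colour $i$ appears on exactly $e_i$ edges for each $i$.

\begin{definition}[\cite{WY}]
For a graph $H$, let $g(H,k)$ be the least $N$ such that, for every $n\geq N$, each $n$-good sequence of length $k$ is realised by a rainbow $H$-free colouring. We put $g(H,k)=\infty$ if there is no such $N$.
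\end{definition}

This function was first studied for the triangle, that is, for the Gallai colourings of Gy\'arf\'as and Simonyi \cite{GS}. Gy\'arf\'as, P\'alv\"olgyi, Patk\'os and Wales \cite{GPPW} proved that $2k-2\leq g(K_3,k)\leq8k^2+1$, and Feffer, Fu and Yan \cite{FFY} found the order up to a logarithmic factor. Wu and Yan \cite{WY} found the exact order, and asked for the order of $g(H,k)$ for every $H$. Their results depend on the \emph{degeneracy} of $H$, the largest minimum degree of a subgraph.

\begin{theorem}[\cite{WY}]\label{known}
If $H$ has degeneracy 1, then $g(H,k)=\infty$ for large $k$. If $H$ has degeneracy at least 3, then $g(H,k)=\Theta(k)$. If $H$ has degeneracy 2, then
\[\Omega(k)\leq g(H,k)\leq O\big(k^{3/2}/(\log k)^{1/2}\big),\]
and the upper bound is attained when $H=K_3$.
\end{theorem}

The lower bound for $K_3$ rests on Gallai's decomposition theorem, and as far as we know the order has not been determined for any other graph of degeneracy 2. One might expect each such graph to behave like one of the two extremes in Theorem~\ref{known}. Our main result shows that there is instead an infinite hierarchy between them. A \emph{fan} consists of a path and one more vertex, the \emph{apex}, which is joined to every vertex of the path.

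\begin{definition}
For $t\geq1$, the graph $H_t$ is built from a path $w_1u_1w_2\cdots u_{2t-2}w_{2t-1}$, called the \emph{spine}, as follows.
\begin{itemize}
\item Each $w_i$ is made the apex of a fan whose path consists of 21 new vertices.
\item For each $u_i$, a new vertex $z_i$ is joined to $u_i$ and to whichever of $w_i,w_{i+1}$ is closer to $w_t$.
\end{itemize}
\end{definition}

\begin{theorem}\label{chain}
For every $t\geq1$, we have $g(H_t,k)=\Theta\big(k^{1+\frac1{2t+2}}\big)$.
\end{theorem}

Thus a single fan has order $k^{5/4}$, and the exponents $5/4,7/6,9/8,\dots$ all occur. In particular, no gap separates the linear growth from the superlinear exponents. The hard sequences for $H_t$ contain small colour classes of $t$ widely separated sizes, whereas the sequences used in \cite{FFY,WY} have small classes of only one size. A further exponent comes from complete bipartite graphs.

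\begin{theorem}\label{bipartite}
For every $s\geq4$, we have $g(K_{2,s},k)=\Theta(k^{4/3})$.
\end{theorem}

Next we turn to the top of the range. An \emph{ear} on a forest $F$ is a path whose ends lie in $F$ and whose other vertices are new. We allow the two ends to coincide.

\begin{theorem}\label{cycles}
Let $H$ be a cycle, or a graph containing a cycle that is obtained from a forest by adding internally disjoint ears of length at least 8. Then $g(H,k)=\Theta\big(k^{3/2}/(\log k)^{1/2}\big)$.
\end{theorem}

The second class includes every graph with a cycle once each edge has been subdivided at least seven times. The proof does not use Gallai's theorem, so it also gives a new proof of the lower bound for $K_3$.

Our last theorem concerns the bottom of the range. A \emph{split} of $H$ is a partition $V(H)=A\cup B$ such that $H[A]$ and $H[B]$ are forests. It is \emph{strict} if every vertex of $A$ has at most one neighbour in $B$. It is \emph{loose} if the same holds except that one vertex in each component of $H[A]$ is allowed two neighbours in $B$.

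\begin{theorem}\label{linear}
Let $H$ be a graph containing a cycle.
\begin{enumerate}[(i)]
\item If $H$ has no loose split, then $g(H,k)\leq4k$, and so $g(H,k)=\Theta(k)$.
\item If $H$ has a strict split, then $g(H,k)=\Omega(k^{9/8})$.
\end{enumerate}
\end{theorem}

Part (i) applies to many graphs of degeneracy 2, such as the $8\times8$ grid (see Corollary~\ref{grid}). The graphs $H_t$ with $t\geq4$ fall between the two parts. These theorems do not give the order for every graph: for example, $K_{2,3}$ remains open.

Section~\ref{prelim} collects the tools common to the proofs. Theorems~\ref{chain}, \ref{bipartite}, \ref{cycles} and~\ref{linear} are then proved in Sections~\ref{secchain}, \ref{secbip}, \ref{seccycles} and~\ref{seclinear}.

\section{Preliminaries}\label{prelim}
Throughout, $H$ is a fixed graph on $m$ vertices and $k$ is large. Implicit constants may depend on $H$. We write $x\ll y$ to mean that $x$ is chosen sufficiently small in terms of $y$. Since sequences may contain zeros, $g(H,k)$ is non-decreasing in $k$.

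\subsection{Upper bounds}
We will partition $E(K_n)$ into \emph{pieces} and make each piece monochromatic. Call a subgraph \emph{transversal} if its edges lie in distinct pieces. Every rainbow subgraph is then transversal, so it suffices to find a partition with no transversal $H$ that can accommodate every sequence. The next lemma is a form of the cushion argument of \cite{FFY,WY}.

\begin{lemma}\label{pack}
Let $n\geq20k$ and let $E(K_n)$ be partitioned into pieces. Write $\sigma(p)$ for the number of edges in pieces of size less than $p$, and suppose that
\begin{enumerate}[(P1)]
\item $\sigma(p)\geq kp$ for $2\leq p\leq10k$,
\item $\sigma(p)\geq p^2/10$ for $10k\leq p\leq n/2$, and
\item every piece has at most $n^2/(50k)$ edges.
\end{enumerate}
Then every $n$-good sequence of length $k$ is realised by a colouring that is constant on each piece.
\end{lemma}
\begin{proof}
For $p>n/2$ we have $\sigma(p)\geq\floor{n/2}^2/10\geq n^2/50$. Hence $\sigma(p)\geq kp$ whenever $p\geq2$ is the size of a piece. Colour the pieces from largest to smallest. The \emph{capacity} of a colour is the number of edges it has yet to receive, so the capacities always sum to the number of uncoloured edges. When we reach a piece of size $p\geq2$, this sum is at least $kp$, and some colour has room for the piece. The same is clear for $p=1$. At the end all capacities are zero.
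\end{proof}

\subsection{Lower bounds}
Let $n\geq10k$ and $k\geq b_1>\dots>b_t\geq1$, and put
\[\kappa=\floor{k/(2t)},\qquad M=n^2/k.\]
The \emph{test sequence} with these parameters has $\kappa$ entries equal to $b_j$ for each $j\in[t]$. Its other entries are as equal as possible subject to the sequence being $n$-good. There are at least $k/2$ of them, so every entry is at most $M$. Note that $M\geq n$ and $M\geq100b_1$.

In each lower bound proof we assume that a rainbow $H$-free colouring $c$ realises a test sequence, and reach a contradiction. This shows that $g(H,k)>n$. We let $G_j$ be the graph formed by the $\kappa b_j$ edges whose colours belong to the $j$-th group of entries. When $t=1$ we write $b$ and $G$. The rest of this section refers to such a colouring $c$.

A set of vertices is \emph{star-coloured} if every colour class inside it is a star. We orient each such star away from its centre, choosing either end as the centre of a single edge. In the resulting tournament,
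\begin{equation}\label{tails}
\text{arcs with different tails have different colours.}
\end{equation}
Subsets inherit the orientation. A transitive set of size $\ell$ contains a rainbow copy of every forest on at most $\ell$ vertices: root the forest and place each vertex before its parent. Star colourings and their orientations have been studied in their own right, see \cite{AI,LMMSSW}. The next two lemmas are in the spirit of the canonical Ramsey theorem \cite{ER}.

\begin{lemma}\label{sample}
Let $z_1,\dots,z_R$ be independent random vertices, each uniform on some set of size at least $K\sqrt M$, and let $\Phi$ be a set of at most $R$ colours. With probability $1-O_R(1/K)$, the $z_i$ are distinct, form a star-coloured set, and span no edge with a colour in $\Phi$.
\end{lemma}
\begin{proof}
Two given vertices coincide with probability at most $1/K$. A given edge $z_iz_j$ has a given colour with probability at most $2/K^2$. This deals with $\Phi$, and also with pairs of disjoint edges of the same colour. For a given triangle, let $p_\gamma,p_\gamma',p_\gamma''$ be the probabilities that its three edges have colour $\gamma$. Two applications of the Cauchy--Schwarz inequality show that all three have colour $\gamma$ with probability at most $(p_\gamma p'_\gamma p''_\gamma)^{1/2}$. So the triangle is monochromatic with probability at most $\frac{\sqrt2}K\sum_\gamma(p'_\gamma p''_\gamma)^{1/2}\leq\frac{\sqrt2}K$. A graph with no triangle and no two disjoint edges is a star, so a union bound finishes the proof.
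\end{proof}

Disjoint sets $Y_1,\dots,Y_s$ are \emph{homogeneous} if their union is star-coloured, each $Y_i$ is transitive, and for $i\neq j$ all arcs between $Y_i$ and $Y_j$ go the same way. Suppose that disjoint sets with star-coloured union are large enough in terms of $s$ and $\ell$. Then they have homogeneous subsets of size $\ell$: apply the bipartite Ramsey theorem to each pair, and use that every tournament on $2^\ell$ vertices has a transitive subtournament on $\ell$ vertices. With Lemma~\ref{sample}, this gives the following.

\begin{lemma}\label{homog}
Let $K$ be large in terms of $s$ and $\ell$. If $Z_1,\dots,Z_s$ have size at least $K\sqrt M$ and $\Phi$ is a set of at most $\ell$ colours, then there are homogeneous sets $Y_i\subseteq Z_i$ of size $\ell$ whose union spans no colour in $\Phi$.
\end{lemma}

Put $\alpha=m^{-4}$. The next lemma uses the same sampling idea as \cite[Lemma 3.1]{WY}.

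\begin{lemma}\label{popular}
Every set $S$ of at least $m^2$ vertices contains at least $\alpha|S|$ vertices $u$ that are joined in a single colour to at least $\alpha|S|$ vertices of $S$.
\end{lemma}
\begin{proof}
Choose $m$ vertices of $S$ independently and uniformly. They are distinct with probability at least $1/2$, and in that case they span two edges of the same colour. Let $p_\gamma(u)$ be the proportion of $S$ joined to $u$ in colour $\gamma$. Two given edges have the same colour with probability $\E_u\sum_\gamma p_\gamma(u)^2$ if they meet, and with probability $\sum_\gamma(\E_u p_\gamma(u))^2$ if they do not. Both are at most $\E_u\max_\gamma p_\gamma(u)$. There are at most $m^4/8$ pairs of edges, so $\E_u\max_\gamma p_\gamma(u)\geq4\alpha$, and the lemma follows.
\end{proof}

By repeatedly removing a vertex given by Lemma~\ref{popular}, we can label the vertices $1,\dots,n$ as follows. Each $x\geq m^2$ has a colour $f(x)$ and a set $Z(x)\subseteq[x-1]$, with $|Z(x)|\geq\alpha x$, such that all edges from $x$ to $Z(x)$ have colour $f(x)$. These edge sets are disjoint for different $x$. So for $y\geq m^2$,
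\begin{equation}\label{fibre}
\text{at most $M/(\alpha y)$ vertices $x\geq y$ have any given value of $f(x)$.}
\end{equation}

Our last tool finds many colours at a vertex. Given integers $K$ and $q$, a \emph{spread set} of $w$ in $G_j$ is a set $N$ of exactly $Kq$ neighbours of $w$ in $G_j$, such that no colour appears on more than $q$ of the edges from $w$ to $N$.

\begin{lemma}\label{spread}
Suppose that $q^2\geq100b_j$, $10Knq\leq\kappa b_j$ and $10K^2b_j\leq\kappa$. If $|U|\leq Kb_j$, then more than $\kappa b_j/(10n)$ vertices have a spread set in $G_j$ that is disjoint from $U$.
\end{lemma}
\begin{proof}
Write $b=b_j$. Let $W$ be the set of such vertices, and suppose that $|W|\leq\kappa b/(10n)$. We count the edges of $G_j$. At most $\kappa b/10$ meet $W$, and at most $K^2b^2\leq\kappa b/10$ lie inside $U$. Discard these.

Call a colour of $G_j$ \emph{heavy} at $w$ if it joins $w$ to at least $q$ vertices outside $U$. If $w\notin W$, then fewer than $K$ colours are heavy at $w$, and fewer than $Kq$ edges of $G_j$ from $w$ to the complement of $U$ have a colour that is not heavy at $w$. Discard all the latter edges, of which there are at most $nKq\leq\kappa b/10$.

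A remaining edge with one end in $U$ has a colour that is heavy at that end, so there are at most $|U|Kb\leq\kappa b/10$ of these. Every other remaining edge has a colour that is heavy at both ends. Each colour is heavy at no more than $2b/q$ vertices, so it appears on at most $2b^2/q^2\leq b/50$ such edges. In total we have counted fewer than $\kappa b$ edges, a contradiction.
\end{proof}

\section{Chains of fans}\label{secchain}
This section contains the proof of Theorem~\ref{chain}. The exponent can be explained as follows. A family of about $n$ pieces of the same size supplies (P1) while $p$ ranges over a factor of about $n/k$. All values of $p$ up to about $n\sqrt M/k$ can be supplied without creating a long fan. To get from there to $k$ we use $t-1$ further families, which is one too few to create $H_t$. This is possible once $(n/k)^t\sqrt M$ is at least of order $k$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{chain}]
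By monotonicity, we may assume that $k=d^{2t+2}$ for a large integer $d$. Let $n\geq Ckd$, where $C$ is large in terms of $t$, and put $q=d^{t+2}$.

\step{Step 1: The partition}
Order the vertices linearly. Divide the first $22kd$ of them into intervals of length $2q$, called \emph{cells}, and divide each cell into two halves $X$ and $Y$. Divide the other vertices into consecutive intervals
\[A_1,B_1,A_2,B_2,\dots,A_{t-1},B_{t-1},A_t,\]
where $|A_j|=10kd$ and $|B_j\cup\dots\cup B_{t-1}|=k/d^j$ for $j<t$. Let $A=\bigcup A_j$ and $B=\bigcup B_j$. The pieces are as follows, with empty ones ignored.
\begin{itemize}
\item The edges from a vertex of $A$ to later vertices of $A$ form its \emph{main} piece. Its edges to later vertices of $B$ form its \emph{side} piece.
\item The edges from a vertex of $B$ to all later vertices form its main piece.
\item The edges from a vertex in a cell to the later vertices outside that cell form its main piece.
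\item Within a cell, each vertex of $X$ has a side piece consisting of some of its edges to $Y$. All other edges inside the cell form one piece.
\end{itemize}
The halves $X$ contain $11kd$ vertices in total. Since $d$ is large, we can choose their side pieces so that $2k$ of them have size $2^i$ for each $i\geq0$ with $2^i\leq q$, and a further $10kd$ have size $q$.

We check the conditions of Lemma~\ref{pack}. For $2\leq p\leq q$ there is a power of two in $[p/2,p)$, which gives (P1). Counting also the side pieces of $A_1,\dots,A_{t-1}$, there are at least $10kd$ pieces of each of the sizes $d^{t+2},d^{t+3},\dots,d^{2t+1}$. For $q<p\leq10k$ one of these sizes lies in $[p/(10d),p)$, which again gives (P1). For $p\leq n/2$, the last $p$ vertices lie in $A\cup B$, and all $\binom p2$ edges among them lie in pieces of size less than $p$. This gives (P2). Finally, every piece has size at most $\max\{n,2q^2\}$, and $2q^2=2kd^2$, so (P3) holds.

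It remains to show that there is no transversal copy of $H_t$. Suppose that there is one.

\step{Step 2: Every apex lies in $B$}
Suppose that the apex $w$ of one of the fans is not in $B$. Say that a vertex is \emph{beyond} $w$ if it is later than $w$ and does not share a cell with $w$. The edges from $w$ to such vertices lie in at most two pieces. So the path of the fan has a subpath $P$ on 7 vertices, none of which is beyond $w$.

No edge of $P$ lies in the main piece of a vertex $u\in P$. Indeed, either $u$ shares a cell with $w$, and its main piece leads only beyond $w$, or $uw$ itself lies in the main piece of $u$. Hence $P$ lies inside one cell or inside $A\cup B$, and all but at most one of its six edges lie in side pieces. So three consecutive edges of $P$ lie in side pieces. They alternate between $X$ and $Y$, or between $A$ and $B$. Two of them therefore meet at a vertex of $X$ or $A$ and lie in the same piece, a contradiction.

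\step{Step 3: The spine does not fit}
A vertex in a cell has at most one neighbour of the copy in $A\cup B$. Each $u_i$ has two neighbours in $B$, so it lies in $A\cup B$. For the same reason, $z_i$ then lies in $A\cup B$. The first vertex of a transversal triangle in $A\cup B$ must be in $A$, with one of the other two vertices in $A$ and one in $B$. So such a triangle has exactly one vertex in $B$. The triangle containing $u_i$ and $z_i$ contains an apex, and hence $u_i\in A$.

Thus the spine alternates between $B$ and $A$, and each of its vertices has at most one later neighbour on the spine. It follows that the order increases along the spine from both ends up to its latest vertex. In particular, it increases from one of the ends up to $w_t$. This gives $t$ vertices of $B$, with a vertex of $A$ between any two of them. But $B$ is a union of only $t-1$ intervals.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{chain}]
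Let $m=|V(H_t)|$ and let $R$ be large in terms of $m$. By Ramsey's theorem and averaging, there is $\rho=\rho(R)>0$ such that, in any 2-colouring of a large complete graph, $R$ independent uniform vertices form a monochromatic $K_R$ with probability at least $2\rho$. Choose $1/k\ll\varepsilon\ll\eta\ll1/K\ll\rho,1/R$, and consider the test sequence with
\[n=\floor{\varepsilon k^{1+\frac1{2t+2}}},\qquad b_1=\floor{\eta k},\qquad b_{j+1}=\floor{\eta b_jk/n}.\]
Put $q=\lceil\sqrt M\rceil$. We have $b_t\geq\frac12\eta^tk(k/n)^{t-1}$ and $nq\leq2n^2/\sqrt k$, so
\[\frac{\kappa b_t}{nq}\geq\frac{\eta^tk^{t+3/2}}{12t\,n^{t+1}}\geq\frac{\eta^t}{12t\,\varepsilon^{t+1}}\geq10K.\]
Therefore the hypotheses of Lemma~\ref{spread} hold for every $j$. We also have
\begin{equation}\label{many}
\frac{\kappa b_j}{10n}\geq Kq\quad(j\leq t),\qquad\frac{\kappa b_j}{10n}\geq4b_{j+1}\quad(j<t).
\end{equation}

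Call an edge \emph{$j$-small} if its colour is used at most $b_j$ times. Call a set of $Kq$ vertices \emph{$j$-crowded} if, with probability at least $\rho$, a sample of $R$ independent uniform vertices from it are distinct and span only $j$-small edges. Let $U_j$ be the union of a maximal family of disjoint $j$-crowded sets.

\step{Step 1: We have $|U_j|\leq Kb_j$}
Suppose not. Choose $2^m$ members of the family independently and uniformly, and from each choose a \emph{group} of $R$ independent uniform vertices. With probability at least $\rho^{2^m}$, every group spans only $j$-small edges. By Lemma~\ref{sample}, with probability $1-O_R(1/K)$ all chosen vertices are distinct and form a star-coloured set.

Let $u,u'$ be in one group and let $z$ be in another. Then $z$ is uniform on $U_j$ and independent of $(u,u')$. So the probability that $uu'$ is $j$-small and $c(uz)=c(uu')$ is at most $b_j/|U_j|\leq1/K$. In a star-coloured set, any two edges of the same colour meet. Hence there is a star-coloured outcome in which no colour appears both inside a group and between two groups.

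Pass to homogeneous subsets of the groups, and then to $m$ of these that are ordered transitively. We obtain transitive sets $Y_1,\dots,Y_m$ of size $m$, with all arcs going from $Y_i$ to $Y_{i'}$ when $i<i'$. By \eqref{tails}, a subgraph is rainbow if each vertex is the tail of at most one arc inside its own set and at most one arc leaving it.

Divide $V(H_t)$ into the following parts: the path of each fan, each $\{w_i\}$, and each $\{u_i,z_i\}$. Each part induces a path, and contracting the parts gives a tree. Direct the edges between parts towards $w_t$ in this tree. Then each vertex has at most one outgoing edge to another part. Place the parts in different sets $Y_i$ so that these edges go forwards, and embed each part as a directed path. This is a rainbow $H_t$, a contradiction.

\step{Step 2: Many vertices are apexes of rainbow fans}
By Step 1 and Lemma~\ref{spread}, there is a set $W_j$ of more than $\kappa b_j/(10n)$ vertices $w$, each with a spread set $N(w)$ in $G_j$ that is disjoint from $U_j$. By maximality, $N(w)$ is not $j$-crowded.

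Fix $w\in W_j$ and sample $R$ vertices from $N(w)$. With probability at least $\rho$, they are distinct and span no $j$-small edge. With probability $1-O_R(1/K)$, they are star-coloured and are joined to $w$ in distinct colours. So all of this holds with probability at least $\rho/2$.

In that event the sample contains a transitive set $T$ of size $10m^2$. The edges from $w$ to $T$ are $j$-small, so their colours do not appear inside $T$. We draw two conclusions from \eqref{tails}.
\begin{enumerate}[(a)]
\item The vertex $w$ is the apex of a rainbow fan whose path has $10m^2$ vertices.
\item The last vertex $u$ of $T$ is \emph{rich} for $w$, meaning that there are $10m^2-1$ paths of length two from $w$ to $u$ whose union is rainbow.
\end{enumerate}
Since the sample contains a rich vertex with probability at least $\rho/2$, the set $N(w)$ contains at least $\rho Kq/(2R)\geq3mq$ rich vertices.

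\step{Step 3: Building a rainbow $H_t$}
We first grow a rainbow spine outwards, in both directions, from an arbitrary $w_t\in W_t$. Suppose that the current end is $w\in W_{j+1}$, where $j\geq1$. Fewer than $m$ vertices and fewer than $m$ colours have been used. Since $N(w)$ is spread, it contains at least $q$ unused rich vertices $u$ for which $c(wu)$ is unused.

For each such $u$, the colour $c(wu)$ appears on only $b_{j+1}$ edges. By \eqref{many}, there are at least $|W_j|-b_{j+1}-m\geq Kq/2$ unused vertices $w'\in W_j\setminus\{u\}$ with $c(uw')\neq c(wu)$. This gives at least $Kq^2/2>2mM$ pairs $(u,w')$, and at most $2mM$ of them span an edge in a used colour. So we can extend the rainbow path by $u$ and $w'$. After $t-1$ extensions in each direction we have a rainbow spine. Every $w_i$ satisfies (a), and every $u_i$ is rich for its neighbour nearer to $w_t$.

We now add the vertices $z_i$ and the fans, one at a time. At each stage there are at most $3m$ used vertices and colours to avoid. Each of these rules out at most one of the paths in (b), so $z_i$ can be chosen. Each can also be removed from a fan in (a) by deleting one vertex of its path. What is left contains a subpath on at least $(10m^2-3m)/(3m+1)\geq21$ vertices, so the fans can be chosen too. We obtain a rainbow $H_t$, a contradiction.
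\end{proof}

\section{Complete bipartite graphs}\label{secbip}
Here we prove Theorem~\ref{bipartite}. The construction again consists of stars and large pieces, but the stars now point backwards in the order.

\begin{proof}[Proof of the upper bound in Theorem~\ref{bipartite}]
It is enough to avoid a rainbow $K_{2,4}$. Let $n\geq Ck^{4/3}$, where $C$ is large. For each power of two $\beta\leq10k$, put $d_\beta=\lceil k^{1/6}\beta^{1/2}\rceil$ and take $\ceil{2k/d_\beta}$ \emph{blocks} of $d_\beta$ vertices. Give each such block $A$ its own set $B(A)$ of $\beta$ vertices. All these sets are disjoint, and the other vertices are called \emph{ordinary}. The blocks for a given $\beta$ contain between $2k$ and $3k$ vertices. The sets $B(A)$ contain at most $\sum_\beta3k^{5/6}\beta^{1/2}=O(k^{4/3})$ vertices in total.

Order the vertices as follows. Working backwards from the end, and taking the blocks in decreasing order of $\beta$, place $|A|$ ordinary vertices and then the block $A$. Put the sets $B(A)$ at the very start, where they occupy less than half of the order, and put the remaining ordinary vertices in between. A \emph{unit} is a block, or a single vertex that is in no block. For each vertex $v$ in a block $A$, the edges from $v$ to $B(A)$ form a \emph{star piece}. Every other edge belongs to the \emph{main piece} of the earliest unit that it meets.

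There are at least $2k$ star pieces of each size $\beta$, which gives (P1). For $p\leq n/2$, at least half of the last $p$ vertices are ordinary. Their main pieces have distinct sizes less than $p$, so $\sigma(p)\geq p(p-2)/8$, which gives (P2). A block for the $i$-th largest $\beta$ lies among the last $6ki$ vertices and has size $O(2^{-i/2}k^{2/3})$. Its main piece therefore has $O(k^{5/3})$ edges. All other pieces have at most $n$ edges, so (P3) holds.

Suppose that there is a transversal $K_{2,4}$. Call a block \emph{active} if the copy uses a star piece of one of its vertices. Star edges of different blocks are disjoint, and $K_{2,4}$ has no three disjoint edges, so at most two blocks are active. A unit containing $p\geq1$ vertices of the copy accounts for at most $p+1$ of its edges if it is an active block, and for at most one edge otherwise.

The copy has 6 vertices and 8 edges. Hence exactly two blocks are active, the main piece of every unit meeting the copy is used, and every unit with two vertices of the copy is an active block in which each of these vertices has a star edge. The main piece of the last unit meeting the copy can only be used by an edge $uu'$ inside that unit. So $u$ and $u'$ both have star edges, and these are disjoint because $K_{2,4}$ has no triangle. A star edge of the other active block is a third disjoint edge, a contradiction. Lemma~\ref{pack} completes the proof.
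\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{bipartite}]
Choose $1/k\ll\varepsilon\ll\eta\ll1/K\ll1/s$. Take the test sequence with $t=1$, $b=\floor{\eta k}$ and $n=\lfloor\varepsilon k^{4/3}\rfloor$, and put $q=\ceil{M/b}$. Then $q$ has order $k^{2/3}$ and $nq=O(\varepsilon^3k^2/\eta)$, so the hypotheses of Lemma~\ref{spread} hold. Let $U$ be the union of a maximal family of disjoint spread sets in $G$. Lemma~\ref{spread} shows that $|U|>Kb$.

By Lemma~\ref{popular}, at least $\alpha|U|$ vertices $u\in U$ are joined in a single colour $\varphi(u)$ to at least $\alpha|U|\geq2b$ vertices of $U$. The colour $\varphi(u)$ is not a colour of $G$, and each colour equals $\varphi(u)$ for at most $2M/(2b)\leq q$ vertices $u$.

Some member of the family, say a spread set of $w$, contains at least $\alpha Kq$ of these vertices. By averaging, some $z\in U$ satisfies $c(uz)=\varphi(u)$ for at least $\alpha^2Kq>2sq$ of them. Note that $z\neq w$, since $wu\in E(G)$. We can greedily choose $s$ of these vertices $u$ with distinct colours $c(wu)$ and distinct colours $\varphi(u)$, because each choice rules out at most $2q$ vertices. Together with $w$ and $z$ they form a rainbow $K_{2,s}$, a contradiction.
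\end{proof}

\section{Cycles and subdivisions}\label{seccycles}
The upper bound in Theorem~\ref{cycles} is part of Theorem~\ref{known}, so only the lower bound is needed. The logarithm arises by summing \eqref{fibre}, or a variant of it, over all vertices.

\begin{proof}[Proof of Theorem~\ref{cycles}]
Choose $1/k\ll\varepsilon\ll\eta\ll1/K\ll1/m$. Take the test sequence with $t=1$, $b=\floor{\eta k}$ and $n=\lfloor\varepsilon k^{3/2}/(\log k)^{1/2}\rfloor$. We will show that
\begin{equation}\label{goal}
e(G)=O(b^2+M\log n),
\end{equation}
where the implicit constant depends only on $K$ and $m$. This is a contradiction, since $e(G)=\kappa b\geq\eta k^2/3$ while the right-hand side is $O((\eta^2+\varepsilon^2)k^2)$.

Use the labelling from Section~\ref{prelim}, and let $L$ consist of the first $\lceil K(b+\sqrt M)\rceil$ vertices. For $u\notin L$ we have $|Z(u)|\geq\alpha K(b+\sqrt M)$, so $f(u)$ is not a colour of $G$. By \eqref{fibre}, at most $\sqrt M$ vertices outside $L$ share a value of $f$.

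\step{Case 1: $H$ is a cycle}
For $u\notin L$, call $v$ a \emph{twin} of $u$ if $v$ is joined in colour $f(u)$ to at least half of $Z(u)$. Then $u$ has at most $4M/|Z(u)|\leq4M/(\alpha u)$ twins. We claim that every neighbour $v$ of $u$ in $G$ is a twin of $u$. Summing over $u$ and adding the edges inside $L$ then gives \eqref{goal}.

Suppose that $v$ is not a twin. Then at least $|Z(u)|/2-b-1\geq\alpha K\sqrt M/4$ vertices $z\in Z(u)\setminus\{v\}$ satisfy $c(vz)\notin\{f(u),c(uv)\}$. By Lemma~\ref{homog}, these vertices include a transitive star-coloured set $Y$ of size $m$ that spans neither $f(u)$ nor $c(uv)$. Let $z$ be the last vertex of $Y$. At most one vertex of $Y$ is the tail of an arc of colour $c(vz)$, and we delete it. Take a directed path in $Y$ of length $m-3$ ending at $z$, and let $z'$ be its first vertex. Adding the edges $zv$, $vu$ and $uz'$ gives a rainbow $C_m$. This proves the claim.

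\step{Case 2: $H$ consists of a forest $F$ and $r$ ears}
A \emph{link} is a rainbow path in $G$ with one or two edges, whose ends $a,a'$ lie outside $L$ and satisfy $f(a)\neq f(a')$. Its \emph{palette} consists of $f(a)$, $f(a')$ and the colours of its edges. Take a maximal family of vertex-disjoint links with disjoint palettes.

Suppose first that the family contains $r$ links, and fix $r$ of them. Lemma~\ref{homog} gives homogeneous sets $Y_a\subseteq Z(a)$ of size $m$, one for each of their $2r$ ends $a$, that avoid the vertices and the palettes of these links. The sets form a tournament. So one of them, say $Y^*$, can be reached from each of the others in at most two steps: take one of maximum in-degree \cite{Landau}.

Embed $F$ in the last $|V(F)|$ vertices of $Y^*$, with each vertex before its parent. For any end $a$ and any vertex $p$ of $F$, there is a directed path from $Y_a$ to $p$ of any given length at least 2. Indeed, we may walk inside $Y_a$ for as long as needed, and then move to $p$ through at most one other set. As $H$ has only $m$ vertices, we can always use fresh vertices for these paths. Build each ear from its own link, an edge from each end $a$ of the link to $Y_a$, and two such directed paths. Any length from 8 upwards can be obtained. The arcs used have distinct tails, so we have a rainbow $H$, a contradiction.

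So the family has fewer than $r$ links. Let $S$ be the set of their vertices and $\Phi$ the union of their palettes, and put $L'=L\cup\{u\notin L:f(u)\in\Phi\}$. Then $|L'|=O(b+\sqrt M)$. Discard the edges of $G$ that meet $S$, have a colour in $\Phi$, or lie inside $L'$. There are $O(b^2+M)$ of these.

By maximality, a remaining edge $uv$ outside $L'$ has $f(u)=f(v)$. By \eqref{fibre}, there are at most $\sum_vM/(\alpha v)=O(M\log n)$ such pairs. Again by maximality, any two remaining edges $va,va'$ at a vertex $v\in L'$ satisfy $c(va)=c(va')$ or $f(a)=f(a')$. It follows that either all remaining edges at $v$ have the same colour, or all their other ends have the same value of $f$. So there are at most $b+\sqrt M$ of them. These contribute $O(b^2+M)$ edges in total, and \eqref{goal} follows.
\end{proof}

\section{Linear growth}\label{seclinear}
We now prove Theorem~\ref{linear}. For part (i) we adapt the construction in \cite[Lemma 3.3]{WY}, in which each vertex sends at most two colours to later vertices. The new point is that the second colour can always be confined to the edges going to a fixed set.

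\begin{proof}[Proof of Theorem~\ref{linear}(i)]
Let $n\geq4k$ and fix an $n$-good sequence. Order the vertices, let $A$ consist of the first $\floor{n/2}$, and let $B$ consist of the rest. For each vertex of $B$ in turn, give one colour to all its edges to later vertices. This is possible because at least $|A||B|\geq k|B|$ edges remain uncoloured throughout.

Each vertex of $A$ has at least $|B|$ and fewer than $2|B|$ edges to later vertices. We claim that if $s\geq2h$ vertices of $A$ remain, and $h$ colours have total capacity equal to the number $\Sigma$ of their edges to later vertices, then these edges can be coloured with at most two colours per vertex.

This is clear for $h=1$. For $h\geq2$, let $\gamma$ be a colour of least capacity and $\gamma'\neq\gamma$ one of greatest capacity. The first $\ceil{s/h}$ remaining vertices have at least $\Sigma/h$ edges between them to later vertices, which is at least the capacity of $\gamma$. Use $\gamma$ on these vertices in turn until it runs out. Complete the last vertex used with $\gamma'$, whose capacity is at least $\Sigma/h\geq2|B|$. At least $s-\ceil{s/h}\geq2(h-1)$ vertices remain, so the claim follows by induction.

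Apply the claim with $s=|A|$ and $h=k$. When a vertex of $A$ receives two colours, the less frequent one is needed fewer than $|B|$ times, so we put it only on edges to $B$.

Now consider a rainbow subgraph. Each of its vertices has at most one later neighbour in its own part, so both parts induce forests. Moreover, each component of the forest in $A$ has exactly one vertex with no later neighbour in $A$. That vertex has at most two neighbours in $B$, and every other vertex of the component has at most one. So every rainbow subgraph has a loose split, and the colouring is rainbow $H$-free. The matching lower bound is in Theorem~\ref{known}.
\end{proof}

\begin{corollary}\label{grid}
Suppose that $\tau\geq1$ is the least number of vertices meeting all cycles of $H$. If $e(H)\geq2|V(H)|-\tau$, then $g(H,k)=\Theta(k)$.
\end{corollary}
\begin{proof}
A loose split has $|B|\geq\tau$, and gives $e(H)\leq2|A|+|B|-1\leq2|V(H)|-\tau-1$.
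\end{proof}

For example, the square of the path on 9 vertices has 15 edges and three disjoint triangles. The $8\times8$ grid has 112 edges and 16 disjoint 4-cycles. Both graphs have degeneracy 2 and linear growth.

Part (ii) requires several stars whose leaves interleave. We find them by dependent random choice (see \cite{FS}) followed by the product Ramsey theorem (see \cite{GRS}).

\begin{proof}[Proof of Theorem~\ref{linear}(ii)]
Let $A\cup B$ be a strict split of $H$. Choose $1/k\ll\varepsilon\ll\eta\ll1/K\ll1/R\ll1/m$. Take the test sequence with $t=1$, $b=\floor{\eta k}$ and $n=\lfloor\varepsilon k^{9/8}\rfloor$. Put $q=\lceil\sqrt M\rceil$ and $D=Kq$, and use the labelling from Section~\ref{prelim}.

\step{Step 1: Vertices with many common leaves}
Discard three kinds of edges from $G$.
\begin{itemize}
\item Edges meeting $[D]$. There are at most $nD=o(k^2)$ of these.
\item Edges $uv$ with $c(uv)=f(u)$. Here $\alpha u\leq b$, so there are at most $b^2/\alpha$ of these.
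\item Edges whose colour appears at least $q$ times at both ends. As in Lemma~\ref{spread}, there are at most $\kappa b/50$ of these.
\end{itemize}
At least $\kappa b/2$ edges remain. For each, choose an end $w$ at which its colour appears fewer than $q$ times, and call the other end a \emph{leaf} of $w$.

The sum of $\sqrt{x/n}$ over all $x\in\{D,2D,4D,\dots\}$ with $x<n$ is less than 4. So for one such $x$, the set $X=(x,2x]\cap[n]$ contains the leaf of $e\geq\frac18\kappa b\sqrt{x/n}$ edges. Since $n^3D=O(K\varepsilon^4k^4)$, we have
\[\frac{e^2}{|X|}\geq\frac{\kappa^2b^2}{64n}\geq2Kn^2D.\]

Call an ordered pair of vertices \emph{bad} if they have fewer than $D$ common leaves in $X$. Choose $z\in X$ uniformly. Let $W$ be the set of vertices having $z$ as a leaf, and let $\xi$ be the number of bad pairs in $W$. Then
\[\E\big(|W|^2-K\xi\big)\geq\frac{e^2}{|X|^2}-\frac{Kn^2D}{|X|}\geq\frac{Kn^2D}{|X|}\geq D^2.\]
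So for some $z$ we have $|W|\geq D$ and $\xi\leq|W|^2/K$. Sampling from $W$ and applying Lemma~\ref{sample}, we find a transitive star-coloured set of size $2R$ with no bad pair. Divide it into two sets $I$ and $J$ of size $R$, each with its transitive order.

\step{Step 2: A grid of leaves}
For each $(i,j)\in I\times J$, independently choose a uniform common leaf $u_{ij}\in X$ of $i$ and $j$. We call these vertices the \emph{grid}. Say that $u=u_{ij}$ \emph{owns} the colours $c(iu)$, $c(ju)$ and $f(u)$. By Step 1, the last of these differs from the first two. Each of the three takes any given value with probability at most $q/D=1/K$, by the definition of a leaf and by \eqref{fibre}. Using also Lemma~\ref{sample}, we can fix an outcome with the following properties.
\begin{enumerate}[(a)]
\item The vertices $u_{ij}$ are distinct, lie outside $I\cup J$, and form a star-coloured set.
\item No colour has two owners, and a colour owned by $u$ appears on no edge of the grid that avoids $u$.
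\item No owned colour, and no colour inside the grid, appears inside $I\cup J$.
\end{enumerate}
By (b), we may take the owner of a colour as the centre of its star. Then the colour of an arc in the grid is owned by no vertex other than its tail. Call an arc \emph{tame} if its colour is $f(u)$, where $u$ is its tail.

By the product Ramsey theorem, we can shrink $I$ and $J$ to size $\ell=2m^5$ so that the direction and tameness of $u_{ij}u_{i'j'}$ depend only on the order relation between $i$ and $i'$ and that between $j$ and $j'$.

\step{Step 3: Embedding $H$}
Suppose first that some arc is not tame. Then a row, a column or one of the two diagonals of the grid is a transitive set $T$ of size $\ell$ with no tame arc. Let $S=[2x]\cap[n]$. Each $u\in T$ has $Z(u)\subseteq S$ and $|Z(u)|\geq\alpha|S|/2$. So on average a vertex of $S$ lies in at least $m$ of these sets. Since $\binom dm\geq d-m+1$ for all $d\geq0$, some $T'\subseteq T$ of size $m$ satisfies
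\[\Big|\bigcap_{u\in T'}Z(u)\Big|\geq|S|/2^\ell\geq D/2^\ell.\]
By Lemma~\ref{homog}, this intersection contains a transitive star-coloured set $Y$ of size $m$, disjoint from $T'$, that avoids the colours inside $T'$ and the colours $f(u)$ for $u\in T'$. Embed rainbow copies of $H[A]$ in $T'$ and of $H[B]$ in $Y$. The at most one edge of $H$ from $u\in T'$ to $Y$ has colour $f(u)$. These colours are distinct, and they do not appear inside $T'$ because no arc there is tame. So we have a rainbow $H$.

Now suppose that all arcs are tame. Consider the edges $u_{ij}u_{i'j'}$ with $i\neq i'$ and $j\neq j'$. For $i<i'$ and $j<j'$, the tails of $u_{ij}u_{i'j'}$ and $u_{ij'}u_{i'j}$ lie in a common row or a common column. So the direction of all these edges is determined by the order of the $I$-indices alone, or by the order of the $J$-indices alone. By symmetry, assume the former. Then for any $j$ and $j'$, equal or not, we can give $u_{ij}u_{i'j'}$ either direction by choosing the order of $i$ and $i'$.

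Embed a rainbow $H[B]$ in $J$. For $a\in A$, let $j(a)$ be the image of the neighbour of $a$ in $B$, or any vertex of $J$ if there is none. Root the forest $H[A]$. We want distinct indices $i(a)\in I$ such that the map $a\mapsto u_{i(a)j(a)}$ sends each edge to an arc from child to parent. This imposes one comparison on each edge of $H[A]$. Every orientation of a forest is acyclic, so all the comparisons can be satisfied. Each vertex $u$ in the image of $A$ now uses at most the colour $f(u)$, to its parent, and one other colour that it owns, to $J$. By (b) and (c), this copy of $H$ is rainbow, which is the final contradiction.
\end{proof}

\end{document}
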